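\documentclass[12pt]{amsart}

\usepackage[USenglish]{babel}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{lowtail}{Lower tail lemma}
\newtheorem*{uptail}{Upper tail lemma}

\theoremstyle{definition}
\newtheorem*{defx}{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ntt}{Notation}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the extended Erd\H{o}s--Tetali theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r_{\A,h}(n)$ count the $h$-tuples of elements of $\A\subseteq\N$ with sum $n$. T\'afula proved that if $f$ is regular enough and
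\[ (x\log x)^{1/h}\ll f(x)\ll x^{1/(h-1)-\eps}, \]
then some basis $\A$ of order $h$ has counting function $\Theta(f(x))$ and satisfies $r_{\A,h+\ell}(n)=\Theta(f(n)^{h+\ell}/n)$ for every $\ell\geq0$; when $h=2$, the upper bound $f(x)\ll x$ is enough. We give a short proof that takes nothing from probability theory beyond Markov's inequality and the Borel--Cantelli lemma. The lower bound is reduced to a sum of independent variables, and the cases $\ell\geq1$ are deduced deterministically.

In an appendix, the same tools determine exactly which regular $f$ between $(x\log x)^{1/h}$ and $x$ admit such a basis.
\end{abstract}
\maketitle

\section{Introduction}

Let $\N=\{0,1,2,\ldots\}$. An \emph{$h$-representation} of $n$ is a tuple in $\N^h$ whose entries add up to $n$; entries may repeat. For $\A\subseteq\N$, put
\[ r_{\A,h}(n):=|\{(a_1,\ldots,a_h)\in\A^h: a_1+\cdots+a_h=n\}|,\qquad A(x):=|\A\cap[0,x]|, \]
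and let $h\A$ be the set of $n$ with $r_{\A,h}(n)>0$. We call $\A$ an \emph{$h$-basis} if $h$ is the smallest integer $\geq2$ for which $h\A=\N$.

In answer to a question of Sidon, Erd\H{o}s \cite{erd56} showed that there is a set with $r_{\A,2}(n)=\Theta(\log n)$. Erd\H{o}s and Tetali \cite{et90} did the same for every $h$, and Vu \cite{vu00} later found another proof. T\'afula \cite{taf19,taf26} extended the result to other rates of growth. These arguments share one plan:
\begin{enumerate}[I.]
\item Form a random set $\omega$ by taking each $n$ independently, with probability proportional to $f(n)/n$.
\item Estimate the mean of $r_{\omega,h}(n)$.
\item Show that almost surely $r_{\omega,h}(n)$ has the order of its mean for all large $n$.
\end{enumerate}

For $h\geq3$, different representations of $n$ can share an entry, and this makes Step III difficult. In \cite{et90} and \cite{taf19} the lower bound comes from a correlation inequality, which calls for an estimate on pairs of overlapping representations. The proof in \cite{vu00} rests on a concentration inequality for polynomials. The more general treatment in \cite{taf26} works with maximal disjoint families of representations and with the inequalities of Vu \cite{vu00} and Kim--Vu \cite{kv00}. Our aim is to give an elementary proof of the following result, the Main Theorem of \cite{taf19} in its corrected form.

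\begin{mainthm}
Fix an integer $h\geq2$. Let $f:[x_0,\infty)\to(0,\infty)$, with $x_0>0$, be a locally integrable function satisfying
\begin{enumerate}[\upshape(i)]
\item $\displaystyle\int_{x_0}^x\frac{f(t)}{t}\,\mathrm{d}t=\Theta(f(x))$;\smallskip
\item $(x\log x)^{1/h}\ll f(x)\ll x^{1/(h-1)-\eps}$ for some $\eps>0$.
\end{enumerate}
Then some $h$-basis $\A$ has $A(x)=\Theta(f(x))$ and, for each $\ell\geq0$,
\[ r_{\A,h+\ell}(n)=\Theta\left(\frac{f(n)^{h+\ell}}{n}\right). \]
If $h=2$, the upper bound in \textup{(ii)} may be relaxed to $f(x)\ll x$.
\end{mainthm}

The proof occupies Sections \ref{prelim}--\ref{conc}. Three observations make it short.

First, \emph{the lower bound needs no inequality for dependent events}. We count only representations with $h-1$ small entries and one entry above $n/2$. Once the small elements of $\omega$ are revealed, this count is a weighted sum of independent indicators. The weights are values of the $(h-1)$-fold representation function, which has to be shown to be bounded anyway, for the sake of the upper bound. Overlapping pairs never appear, and Step II shrinks to a crude upper estimate.

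Second, \emph{no constants need to be tracked}. We build an increasing chain $\omega_1\subseteq\omega_2\subseteq\cdots$ of random sets, take the small entries from $\omega_1$ and the large one from $\omega_K$, and choose $K$ only after the outcome is known.

Third, \emph{the cases $\ell\geq1$ need no probability}. They hold for every set that satisfies the case $\ell=0$. This replaces the further concentration argument of \cite[Theorem 5.6]{taf19}.

Our upper bound is a compact version of known arguments. Its use of disjoint representations goes back to \cite{et90}. The estimate for the mean, and the induction showing that $r_{\omega,j}$ is bounded for $j<h$, follow Cilleruelo, Kiss, Ruzsa and Vinuesa \cite[Section 3]{ckrv10}. Applying Markov's inequality to the number of sequences of disjoint sets is an idea of R\"odl and Ruci\'nski \cite{rr95}, developed by Janson and Ruci\'nski \cite{jr04}. Monotone couplings and exposure in two rounds are standard in the theory of random graphs \cite{jlr00}. We prove everything we need from these sources.

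Section \ref{further} and Appendix \ref{app} are not needed for the Main Theorem. There we find the exact condition that can replace the upper bound in (ii), which settles a problem posed in \cite{taf26}.

\begin{ntt}
The symbols $O,\ll,o,\Theta,\asymp$ refer to large values of $n$ or $x$. Unless we say otherwise, the implied constants and the meaning of ``large'' may depend on $f$, on fixed parameters such as $h,j,\ell,K$, and, in an almost sure statement, on the outcome. We write
\[ M_{\A,j}(n):=\max_{0\leq m\leq n}r_{\A,j}(m). \]
We use the Borel--Cantelli lemma in the following form: if the $n$th of a sequence of statements fails with probability $O(n^{-2})$, then almost surely the statements hold for all large $n$.
\end{ntt}

\section{Preliminaries}\label{prelim}

\subsection{Two tail bounds}
The first is a form of Chernoff's bound.

\begin{lowtail}
Let $X=\sum_i w_i\xi_i$ be a finite sum, where the $\xi_i$ are independent $\{0,1\}$-valued variables and the $w_i\in[0,V]$ are constants. For any $n\geq1$, with probability at least $1-n^{-2}$,
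\[ X\geq\tfrac12\E(X)-2V\log n. \]
\end{lowtail}
\begin{proof}
We may assume $V=1$. Since $e^{-w}\leq1-w/2$ on $[0,1]$, we have $\E(e^{-w_i\xi_i})\leq1-\frac12w_i\E(\xi_i)\leq e^{-w_i\E(\xi_i)/2}$. Multiplying gives $\E(e^{\E(X)/2-X})\leq1$, and Markov's inequality finishes the proof.
\end{proof}

\begin{uptail}
Let $\omega\subseteq\N$ be a random set for which the events $a\in\omega$ are independent. Let $j\geq2$, let $\mathcal R$ be a set of $j$-representations of $n$, and put $X:=|\mathcal R\cap\omega^j|$. For any integer $k\geq1$ and real $t\geq1$, with probability at least $1-1/t$,
\[ X\leq t^{1/k}\,\E(X)+j^2k\,M_{\omega,j-1}(n). \]
\end{uptail}
\begin{proof}
Call two tuples \emph{disjoint} if no number occurs in both. Let $Z$ be the number of sequences $(R_1,\ldots,R_k)$ of pairwise disjoint members of $\mathcal R\cap\omega^j$. Pairwise disjoint tuples lie in $\omega^j$ independently, so $\E(Z)\leq\E(X)^k$. By Markov's inequality, $Z\leq t\,\E(X)^k$ with probability at least $1-1/t$.

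Put $M:=M_{\omega,j-1}(n)$. At most $M$ members of $\mathcal R\cap\omega^j$ have a given number in a given position, so each member fails to be disjoint from at most $j^2M$ members. If $X\geq j^2kM$, then choosing $R_1,\ldots,R_k$ one at a time gives $Z\geq(X-j^2kM)^k$. Now compare the two bounds on $Z$.
\end{proof}

\subsection{Normalizing \texorpdfstring{$f$}{f}}
We argue as in \cite[Lemma 2.1]{taf26}. Let $F(x)$ be the integral in (i). There are $x_1>x_0$ and $0<\alpha\leq\beta$ such that $\alpha F\leq f\leq\beta F$ on $[x_1,\infty)$. On this interval $\log F$ is locally absolutely continuous, and its derivative lies between $\alpha/x$ and $\beta/x$ almost everywhere. Redefine $F(x):=F(x_1)(x/x_1)^\alpha$ for $0<x<x_1$.

The theorem depends only on the order of magnitude of $f$, so we may replace $f$ by a constant multiple of $F$. Integrating the bounds on $(\log F)'$, we may therefore assume from now on that
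\begin{equation}\label{reg}
(y/x)^\alpha\leq\frac{f(y)}{f(x)}\leq(y/x)^\beta\qquad(0<x\leq y).
\end{equation}
As $f(x)\ll x$ in all cases, we can choose the multiple so that $f(n)\leq n$ for all $n\geq1$. By \eqref{reg}, $f$ is increasing and $f(\lambda x)\asymp f(x)$ for each fixed $\lambda>0$. Summing the inequalities $(n/x)^\beta f(x)\leq f(n)\leq(n/x)^\alpha f(x)$ against $1/n$ gives
\begin{equation}\label{sum}
\sum_{1\leq n\leq x}\frac{f(n)}{n}\asymp f(x).
\end{equation}

\section{A chain of random sequences (Step I)}

\begin{defx}
Let $U_1,U_2,\ldots$ be independent and uniformly distributed on $[0,1]$. For each integer $K\geq1$, put
\[ \omega_K:=\{0\}\cup\{n\geq1:U_n\leq Kf(n)/n\},\qquad W_K(x):=|\omega_K\cap[0,x]|. \]
\end{defx}

For fixed $K$ the events $n\in\omega_K$ are independent, with probabilities
\[ p_K(0)=1,\qquad p_K(n)=\min\{1,Kf(n)/n\}\quad(n\geq1). \]
For every outcome, the sets $\omega_K$ increase with $K$ and their union is $\N$. Since $K$ takes countably many values, a statement that holds almost surely for each $K$ holds almost surely for all $K$ at once.

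\section{The mean (Step II)}

\begin{lem}\label{mean}
For fixed $K\geq1$ and $j\geq2$, we have $\E(r_{\omega_K,j}(n))\ll f(n)^j/n$.
\end{lem}
\begin{proof}
Given a $j$-representation of $n\geq1$, let $a$ be its largest entry and let $S$ be the set of its entries smaller than $a$. Then $|S|<j$, and the tuple lies in $\omega_K^j$ with probability $p_K(a)\prod_{s\in S}p_K(s)$. Since $n/j\leq a\leq n$, we have $p_K(a)\leq jKf(n)/n$.

Each $S$ comes from at most $j^j$ tuples. Indeed, once we specify which positions hold $a$ and which element of $S$ each other position holds, the sum $n$ determines $a$. Hence
\[ \E(r_{\omega_K,j}(n))\ll\frac{f(n)}{n}\sum_{\substack{S\subseteq\{0,\ldots,n\}\\|S|<j}}\ \prod_{s\in S}p_K(s)
\leq\frac{f(n)}{n}\bigg(1+\sum_{s\leq n}p_K(s)\bigg)^{j-1}, \]
and the lemma follows from \eqref{sum}.
\end{proof}

\section{Concentration (Step III)}\label{conc}

\subsection{Upper and lower bounds}
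We estimate in turn the representation functions from above, the counting function, and $r_{\omega_K,h}$ from below.

\begin{lem}\label{upper}
Almost surely, for every $K$, the functions $r_{\omega_K,j}$ with $1\leq j<h$ are bounded, and $r_{\omega_K,h}(n)\ll f(n)^h/n$.
\end{lem}
\begin{proof}
Fix $K$ and write $\omega=\omega_K$. Let $2\leq j\leq h$, and prescribe integers $k=k(n)\geq1$. By the upper tail lemma with $t=n^2$, Lemma \ref{mean} and Borel--Cantelli, almost surely
\begin{equation}\label{rec}
r_{\omega,j}(n)\ll n^{2/k}\,\frac{f(n)^j}{n}+k\,M_{\omega,j-1}(n).
\end{equation}

Trivially $r_{\omega,1}\leq1$. If $2\leq j<h$, then $h\geq3$ and (ii) gives $f(n)^j/n\ll n^{-\eps}$. Taking $k=\lceil2/\eps\rceil$ in \eqref{rec}, we see that $r_{\omega,j}$ is bounded if $r_{\omega,j-1}$ is. This proves the first assertion by induction.

For $j=h$, take $k=\lceil\log n\rceil$, so that $n^{2/k}\leq e^2$. Then \eqref{rec} and (ii) give $r_{\omega,h}(n)\ll f(n)^h/n+\log n\ll f(n)^h/n$.
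\end{proof}

\begin{lem}\label{count}
Almost surely, for every $K$, we have $W_K(x)\asymp f(x)$.
\end{lem}
\begin{proof}
By the lower tail lemma, Borel--Cantelli and \eqref{sum}, almost surely for all large $n$,
\[ W_K(n)\geq W_1(n)\geq\frac12\sum_{1\leq a\leq n}\frac{f(a)}{a}-2\log n\gg f(n). \]
In the other direction, Lemma \ref{upper} and \eqref{sum} give
\[ W_K(x)^h\leq\sum_{n\leq hx}r_{\omega_K,h}(n)\ll f(hx)^{h-1}\sum_{1\leq n\leq hx}\frac{f(n)}{n}\ll f(x)^h.\qedhere \]
\end{proof}

\begin{lem}\label{lower}
Almost surely there is a $K$ for which $r_{\omega_K,h}(n)\gg f(n)^h/n$.
\end{lem}
\begin{proof}
Put $B_n:=\omega_1\cap[0,n/(2h)]$ and $V_n:=\max_s r_{B_n,h-1}(s)$. Any sum of $h-1$ elements of $B_n$ is less than $n/2$. For every $K$ we have $B_n\subseteq\omega_K$, so
\begin{equation}\label{lin}
r_{\omega_K,h}(n)\geq\sum_{0\leq s<n/2}r_{B_n,h-1}(s)\,\mathbf 1_{\omega_K}(n-s).
\end{equation}
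Condition on the $U_a$ with $a\leq n/2$. The weights $r_{B_n,h-1}(s)$ are then constants in $[0,V_n]$ with sum $|B_n|^{h-1}$. Since $n/2<n-s\leq n$, the indicators remain independent, and each has mean at least $\min\{1,Kf(n/2)/n\}$. By the lower tail lemma, the inequality
\begin{equation}\label{low}
r_{\omega_K,h}(n)\geq\tfrac12|B_n|^{h-1}\min\Big\{1,\frac{Kf(n/2)}{n}\Big\}-2V_n\log n
\end{equation}
fails with conditional, and hence also unconditional, probability at most $n^{-2}$. So almost surely, for every $K$, it holds for all large $n$.

Fix an outcome with this property for which Lemmas \ref{upper} and \ref{count} also hold. By those lemmas $V_n$ is bounded and $|B_n|\gg f(n)$. In view of (ii), we thus have
\begin{equation}\label{need}
|B_n|\gg f(n),\qquad V_n\log n=o(f(n)^{h-1}),\qquad V_n\log n\ll\frac{f(n)^h}{n},
\end{equation}
and none of these estimates involves $K$. By the first, there is a $c>0$ independent of $K$ such that, for large $n$, the first term on the right of \eqref{low} is at least
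\[ L_K(n):=c\min\Big\{f(n)^{h-1},\,K\frac{f(n)^h}{n}\Big\}. \]
By the other two, we can choose $K$ so that $L_K(n)\geq4V_n\log n$ for all large $n$. For this $K$ and large $n$, using $f(n)\leq n$, we get
\[ r_{\omega_K,h}(n)\geq\frac12L_K(n)\geq\frac c2\cdot\frac{f(n)^h}{n}.\qedhere \]
\end{proof}

\subsection{Proof of the Main Theorem}\label{final}
Fix an outcome for which Lemmas \ref{upper}--\ref{lower} hold, and let $K_0$ be given by Lemma \ref{lower}. Choose $N$ such that $r_{\omega_{K_0},h}(n)>0$ for all $n>N$. Choose $K\geq K_0$ so large that $\{0,\ldots,N\}\subseteq\omega_K$, and put $\A:=\omega_K$. Then
\[ h\A=\N,\qquad A(x)\asymp f(x),\qquad r_{\A,h}(n)\asymp\frac{f(n)^h}{n}. \]
If $2\leq j<h$, then $|j\A\cap[0,x]|\leq A(x)^{h-1}=o(x)$ by (ii). Hence $\A$ is an $h$-basis.

It remains to treat $\ell\geq1$. Suppose that $r_{\A,j}(n)\asymp f(n)^j/n$ for some $j\geq h$. Every $(j+1)$-representation of $n$ has an entry that is at most $n/2$, so
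\[ T(n)\leq r_{\A,j+1}(n)\leq(j+1)\,T(n),\qquad\text{where}\quad T(n):=\sum_{\substack{a\in\A\\a\leq n/2}}r_{\A,j}(n-a). \]
This sum has $A(n/2)\asymp f(n)$ terms, and by \eqref{reg} they are uniformly $\asymp f(n)^j/n$. Thus $r_{\A,j+1}(n)\asymp f(n)^{j+1}/n$, and the theorem follows by induction on $j$.\qed

\section{Further remarks}\label{further}

The upper bound in (ii) is convenient because it keeps $r_{\omega_K,h-1}$ bounded, but it is not necessary. In Appendix \ref{app} we prove the following criterion.

\begin{thm}\label{exact}
Let $h\geq2$, and let $f$ be a positive, locally integrable function satisfying \textup{(i)} and $(x\log x)^{1/h}\ll f(x)\ll x$. The conclusion of the Main Theorem holds for $f$ if and only if
\begin{equation}\label{crit}
\frac{f(y)^{h-1}}{y}\ll\frac{f(x)^h}{x}\qquad\text{uniformly for large $y$ and all $x\geq y$.}
\end{equation}
If \eqref{crit} fails, then no $\A\subseteq\N$ has both $A(x)\asymp f(x)$ and $r_{\A,h}(n)\ll f(n)^h/n$.
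\end{thm}

\begin{rem}
Condition \eqref{crit} holds if $f(x)\ll x^{1/(h-1)}$, which covers the range announced in the published version of \cite{taf19}. It also holds if $f(x)^h/x$ is increasing, or if $(x\psi(x))^{1/h}\ll f(x)\ll(x\psi(x))^{1/(h-1)}$ for some increasing $\psi$. So Theorem \ref{exact} contains Theorems 1.3 and 1.4 of \cite{taf26} in the case of the equation $a_1+\cdots+a_h=n$. That paper also treats other linear forms, which we do not consider.
\end{rem}

\begin{rem}
The problem following Theorem 1.4 in \cite{taf26} asks whether that theorem extends to the whole range $(x\log x)^{1/h}\ll f(x)\ll x$. For $h\geq3$ it does not. Define a continuous $f$ by starting from $f(3)=3$ and alternating between two rules. From a point $y_i$ with $f(y_i)=y_i$, let $f$ be proportional to $x^{1/(2h)}$ until it first meets $(x\log x)^{1/h}$, at $x_i$ say. From there, let $f$ be proportional to $x^2$ until it first meets $x$, at $y_{i+1}$.

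Then $f$ stays between the two curves, and $y_i\to\infty$ because the curves never meet. Also $f$ obeys \eqref{reg} on $[3,\infty)$ with $\alpha=1/(2h)$ and $\beta=2$, which gives (i). From $y_i(x_i/y_i)^{1/(2h)}=f(x_i)\geq x_i^{1/h}$ we get $x_i\leq y_i^{2h}$. Hence
\[ \frac{f(x_i)^h}{x_i}=\log x_i\leq2h\log y_i,\qquad\text{while}\qquad\frac{f(y_i)^{h-1}}{y_i}=y_i^{h-2}, \]
and \eqref{crit} fails.
\end{rem}

\appendix
\section{The exact range}\label{app}

Here we prove Theorem \ref{exact}. We normalize $f$ as in Section \ref{prelim}, which does not affect \eqref{crit}. The random sets $\omega_K$ and Lemma \ref{mean} remain available.

\subsection{Necessity}
Suppose that $A(x)\asymp f(x)$ and $r_{\A,h}(n)\ll f(n)^h/n$, and let $x\geq y$ be large. The $A(y)^{h-1}$ tuples in $(\A\cap[0,y])^{h-1}$ have sums at most $(h-1)y$, so some $m\leq(h-1)y$ has $r_{\A,h-1}(m)\gg f(y)^{h-1}/y$. By \eqref{reg} there is a constant $C$ with $A(Cx)>A(x)$ for all large $x$. Take $a\in\A\cap(x,Cx]$. Then $a+m\asymp x$, and
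\[ \frac{f(y)^{h-1}}{y}\ll r_{\A,h-1}(m)\leq r_{\A,h}(a+m)\ll\frac{f(x)^h}{x}. \]

\subsection{Sufficiency}
Assume \eqref{crit}. Following \cite{vu00w,taf19,taf26}, we treat representations with a small entry separately. Put
\[ \eta:=\frac1{3h},\qquad\omega_K^{(n)}:=\omega_K\cap[n^{1-\eta},n]. \]
In Parts 1 and 2 we fix $K$ and omit it from the notation. Each use of the upper tail lemma is followed by Borel--Cantelli, so the resulting estimates hold almost surely.

\medskip\noindent
\textbf{Part 1: Large entries.} Let $2\leq j\leq h$. Each $a\in[n^{1-\eta},n]$ has $p(a)\ll n^{\eta-1}f(n)$. Using this bound for the largest entry in the proof of Lemma \ref{mean}, we get $\E(r_{\omega^{(n)},j}(m))\ll n^{\eta-1}f(n)^j$ uniformly for $m\leq n$. Apply the upper tail lemma to $\omega^{(n)}$ and each $m\leq n$, with $t=n^3$ and $k=9h$. The total probability of failure is $O(n^{-2})$ and $t^{1/k}=n^\eta$, so
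\[ M_{\omega^{(n)},j}(n)\ll n^{2\eta-1}f(n)^j+M_{\omega^{(n)},j-1}(n). \]
Since $M_{\omega^{(n)},1}(n)\leq1$, induction gives
\begin{equation}\label{bulk}
M_{\omega^{(n)},j}(n)\ll1+n^{2\eta-1}f(n)^j\qquad(1\leq j\leq h).
\end{equation}
As $n^{2\eta}\log n=o(f(n))$, it follows that
\begin{equation}\label{bulklog}
M_{\omega^{(n)},j-1}(n)\log n\ll\log n+\frac{f(n)^j}{n}\qquad(2\leq j\leq h).
\end{equation}

\medskip\noindent
\textbf{Part 2: The upper bound.} Let $2\leq j\leq h$. The upper tail lemma for $\omega^{(n)}$, with $t=n^2$ and $k=\lceil\log n\rceil$, together with Lemma \ref{mean} and \eqref{bulklog}, gives
\[ r_{\omega^{(n)},j}(n)\ll\frac{f(n)^j}{n}+\log n. \]
Let $Y_n:=r_{\omega,j}(n)-r_{\omega^{(n)},j}(n)$ count the representations with an entry below $n^{1-\eta}$. For large $n$, such an entry belongs to the set $S$ in the proof of Lemma \ref{mean}. That proof, with \eqref{sum} and \eqref{reg}, therefore yields
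\[ \E(Y_n)\ll\frac{f(n)}{n}\bigg(\sum_{s<n^{1-\eta}}p(s)\bigg)\bigg(1+\sum_{s\leq n}p(s)\bigg)^{j-2}\ll n^{-\alpha\eta}\,\frac{f(n)^j}{n}. \]
The upper tail lemma for $\omega$, with $t=n^2$ and $k=\lceil2/(\alpha\eta)\rceil$, now gives $Y_n\ll f(n)^j/n+M_{\omega,j-1}(n)$. Altogether,
\begin{equation}\label{recfull}
r_{\omega,j}(n)\ll\frac{f(n)^j}{n}+\log n+M_{\omega,j-1}(n).
\end{equation}
By induction on $j$, starting from $M_{\omega,1}\leq1$, and then by \eqref{crit},
\[ M_{\omega,h-1}(n)\ll\log n+\max_{1\leq m\leq n}\frac{f(m)^{h-1}}{m}\ll\frac{f(n)^h}{n}. \]
Taking $j=h$ in \eqref{recfull}, we obtain $r_{\omega,h}(n)\ll f(n)^h/n$. The proof of Lemma \ref{count} now applies unchanged, so $W_K(x)\asymp f(x)$.

\medskip\noindent
\textbf{Part 3: The lower bound.} Repeat the proof of Lemma \ref{lower} with
\[ B_n:=\omega_1\cap[n^{1-\eta},n/(2h)]. \]
Only \eqref{need} has to be checked. Its first estimate holds because $W_1(n^{1-\eta})\ll f(n^{1-\eta})=o(f(n))$. Since $V_n\leq M_{\omega_1^{(n)},h-1}(n)$, the second and third follow from \eqref{bulk} and \eqref{bulklog} with $K=1$.

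That proof bounds the right side of \eqref{lin} from below. For large $n$, all the representations counted there now have entries greater than $h$. Hence, almost surely, there is a $K_0$ for which $\A_0:=\omega_{K_0}\setminus\{2,\ldots,h\}$ satisfies $r_{\A_0,h}(n)\gg f(n)^h/n$.

\medskip\noindent
\textbf{Part 4: Conclusion.} Fix an outcome for which Part 2 holds for every $K$ and Part 3 holds. Choose $N\geq h$ with $r_{\A_0,h}(n)>0$ for all $n>N$, then $K\geq K_0$ with $\{0,\ldots,N\}\subseteq\omega_K$, and put $\A:=\omega_K\setminus\{2,\ldots,h\}$. Each $n\leq h$ is a sum of $h$ zeros and ones, and each $n$ with $h<n\leq N$ lies in $\A$. So $h\A=\N$. The number $h$ is not a sum of fewer than $h$ elements of $\A$, so $\A$ is an $h$-basis. By Parts 2 and 3, $A(x)\asymp f(x)$ and $r_{\A,h}(n)\asymp f(n)^h/n$. The cases $\ell\geq1$ follow as in Subsection \ref{final}.\qed

\end{document}
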